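\documentclass[oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\KK}{\mathbb{K}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\rH}{\widetilde{H}}
\DeclareMathOperator{\link}{lk}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\proj}{Proj}

\numberwithin{equation}{subsection}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}
\newtheorem{ex}[equation]{Example}

\title[Unobstructedness of Finite Cluster Complexes]
{Unobstructedness of Finite Cluster Complexes\\ via Squares and Pentagons}
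\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ilten, N\'ajera Ch\'avez and Treffinger proved that the Stanley--Reisner ring
of a finite cluster complex has vanishing second cotangent cohomology exactly
when the cluster algebra is skew-symmetric. We give a short elementary proof
that uses no categorification, no induction on the rank, and no case analysis
of Dynkin types.

The proof applies to every flag sphere whose one-dimensional links are squares
and pentagons, subject to one further local condition. For cluster complexes,
this condition is immediate from the rule for matrix mutation.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Cluster Complexes and Obstructions}
A simplicial complex $\K$ is called \emph{unobstructed} when the second
cotangent cohomology $T^2(S_\K)$ of its Stanley--Reisner ring vanishes. Every
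infinitesimal deformation of $S_\K$ then extends to all orders. Christophersen
and Ilten \cite{CI14} discovered that the complex of non-crossing diagonals of
a polygon has this property. This is the cluster complex of type $A$, and
Ilten, N\'ajera Ch\'avez and Treffinger went on to settle the question in all
finite types.

\begin{thm}[{\cite[Theorem 1.2.1]{INCT21}; Theorem \ref{thm:main} below}]
\label{thm:intro}
The cluster complex of a cluster algebra $\A$ of finite cluster type is
unobstructed if and only if $\A$ is skew-symmetric.
\end{thm}

The purpose of this paper is to give a simpler proof of this theorem. By work
of Altmann and Christophersen \cite{AC04,AC10}, the problem is one about the
complexes
\[
  L=\link(u,\K)\cap\link(v,\K),
\]
where $u$ and $v$ are non-adjacent vertices. The proof in \cite{INCT21} is an
induction on the rank. Its main step, \cite[Proposition 3.1.1]{INCT21}, says
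that $L$ is empty or contractible when the Dynkin diagram is connected. That
step relies on the Frobenius $2$-Calabi--Yau categorifications of
\cite{GLS10,Dem11} and on an analysis of the Auslander--Reiten quiver of a
derived category. The authors also indicate a type-by-type alternative, with
polygon models in types $A$ and $D$ and a separate check of the exceptional
types. We know of no other proof.

\subsection{Squares and Pentagons}
Contractibility is much more than the theorem requires. If clusters have $n$
elements, the only group that matters is $\rH_{n-3}(L)$. Its cycles are made of
faces of codimension two in $\K$, and the link of such a face is a polygon. In
the skew-symmetric case this polygon is a square or a pentagon, and the proof
comes down to two facts about these:
\begin{itemize}
\item two non-adjacent vertices have a common neighbor;
\item two disjoint edges are joined by a third edge.
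\end{itemize}
Together with the mutation rule, they allow us to split any $(n-3)$-cycle of
$L$ into cycles that lie in cones, unless $L$ is an $(n-2)$-sphere. In either
case $\rH_{n-3}(L)=0$.

We isolate what is used in two local conditions on a flag sphere, and call the
spheres satisfying them \emph{simply laced} (Definition \ref{defn:sl}). The
argument then proves the following.

\begin{thm}[Theorem \ref{thm:sphere}]
Every simply laced flag sphere is unobstructed.
\end{thm}

The idea of looking for cone points in $L$ comes from the earlier proofs. They
are sides of a quadrilateral in \cite[Lemma 5.2]{CI14}, and summands of the
middle term of an extension in \cite{INCT21}. What is new here is that cone
points are needed only for the faces of $L$ with $n-1$ vertices, where they can
be read off from the pentagons. We do not reprove the contractibility of $L$,
nor the results of \cite{INCT21} on universal coefficients.

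\subsection{Organization}
In \S\ref{sec:prelim} we state the two known inputs, both of which also
underlie \cite{INCT21}. They are a homological criterion for a flag sphere to
be unobstructed, and the basic properties of cluster complexes due to Fomin and
Zelevinsky. The proof is in \S\ref{sec:proof}. To show that the criterion
conceals no difficulty, we derive it from the definition of $T^2$ in Appendix
\ref{app:criterion}.

\subsection{An Example: $A_3$}\label{sec:a3}
The vertices of the cluster complex of type $A_3$ are the diagonals $ij$ of a
hexagon with vertices $1,\ldots,6$. The link of a long diagonal is a square,
and that of a short diagonal is a pentagon. For $u=13$ and $v=24$, the complex
$L$ is the path with edges $\{15,14\}$ and $\{14,46\}$. In both edges, $14$ is
the one vertex whose removal leaves a face with pentagonal link. It is also the
cone point of $L$, and this is how we will find cone points in general.

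In type $B_2$, by contrast, the cluster complex is itself a hexagon. Opposite
vertices have no common neighbor, and this gives a non-zero class in $T^2$.

\section{Preliminaries}\label{sec:prelim}
We fix an arbitrary field $\KK$. Stanley--Reisner rings are taken over $\KK$,
and $\rH$ denotes reduced (co)homology with coefficients in $\KK$. In
particular, $\rH_{-1}(\{\emptyset\})=\KK$.

\subsection{Flag Spheres}
Let $\K$ be a finite simplicial complex with vertex set $\V$. A
\emph{non-edge} is a two-element subset of $\V$ that is not a face, and $\K$ is
\emph{flag} if every set of pairwise adjacent vertices is a face. The
\emph{link} of a face $a$ is
\[
  \link(a)=\link(a,\K)=\{f\in\K \mid f\cap a=\emptyset,\ f\cup a\in\K\}.
\]
We allow $a=\emptyset$, so $\K$ is one of its own links. For a non-edge
$\{u,v\}$ we put
\[
  L_\K(u,v)=\link(u,\K)\cap\link(v,\K).
\]
If $\K$ is flag, this consists of all faces whose vertices are adjacent to both
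$u$ and $v$.

By a \emph{sphere} we mean a piecewise-linear simplicial sphere, with
$\{\emptyset\}$ as the sphere of dimension $-1$. Links in a flag sphere are
flag spheres. The maximal faces, or \emph{facets}, of an $(n-1)$-sphere have
$n$ vertices. Each face with $n-1$ vertices lies in exactly two facets, which
are called \emph{adjacent}, and any two facets are connected by a chain of
adjacent ones. The link of a face with $n-2$ vertices is a polygon. For a facet
$C$ and distinct $x,y\in C$, we write
\[
  m_C(x,y)=\text{the number of sides of the polygon }\link(C\setminus\{x,y\}).
\]
In a flag sphere this number is at least $4$.

\subsection{Cotangent Cohomology of Flag Spheres}
The Stanley--Reisner ring $S_\K$ of a flag complex is the quotient of
$\KK[z_v\mid v\in\V]$ by the products $z_uz_v$ over all non-edges $\{u,v\}$.
The definition of $T^2(S_\K)$ is recalled in \eqref{eq:t2}. The following
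criterion is contained in \cite[Proposition 11]{AC04},
\cite[Proposition 4.8]{AC10} and \cite[Proposition 4.3]{CI14}. A direct proof
is given in Appendix \ref{app:criterion}.

\begin{prop}\label{prop:criterion}
A flag sphere $\K$ is unobstructed if and only if
\[
  \rH_{\dim\Delta-2}\bigl(L_\Delta(u,v)\bigr)=0
\]
for every link $\Delta$ of $\K$ and every non-edge $\{u,v\}$ of $\Delta$.
\end{prop}

\subsection{Cluster Complexes}
Let $\A$ be a skew-symmetrizable cluster algebra of rank $n$. We assume it has
\emph{finite cluster type}, meaning that it has finitely many cluster
variables. Its \emph{cluster complex} $\K$ has the cluster variables as
vertices and the clusters as facets. Frozen variables play no role. We call
$\A$ \emph{skew-symmetric} if one of its exchange matrices is skew-symmetric,
in which case all of them are. We use only the following facts.

\begin{thm}[Fomin and Zelevinsky]\label{thm:FZ}
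Let $\A$ and $\K$ be as above.
\begin{enumerate}
\item\label{FZ:sphere} The complex $\K$ is a flag $(n-1)$-sphere.
\item\label{FZ:mutation} Each cluster $C$ determines its exchange matrix
$(b_{xy})_{x,y\in C}$. The matrix $(b'_{yw})$ of the other cluster containing
$C\setminus\{x\}$ is obtained by mutation at $x$. In particular, for
$y,w\in C\setminus\{x\}$,
\begin{equation}\label{eq:mutation}
  b'_{yw}=b_{yw}+\tfrac12\bigl(|b_{yx}|\,b_{xw}+b_{yx}\,|b_{xw}|\bigr).
\end{equation}
\item\label{FZ:polygon} For distinct $x,y\in C$, the number $|b_{xy}b_{yx}|$ is
$0$, $1$, $2$ or $3$, and $m_C(x,y)$ is accordingly $4$, $5$, $6$ or $8$.
\end{enumerate}
\end{thm}

\noindent
For (\ref{FZ:sphere}) see \cite[Theorems 1.13 and 3.2]{FZ03a}, which identify
$\K$ with the clique complex introduced in \cite{FZ03b}. Part
(\ref{FZ:mutation}) is \cite[Theorem 1.12]{FZ03a}. Part (\ref{FZ:polygon}) is
\cite[Theorem 1.8]{FZ03a} together with the periodicity of mutation in rank
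two; see \cite[\S\S6--7]{FZ02} and \cite[\S\S2--4]{FZ03a}.

\section{Cotangent Cohomology for Simply Laced Spheres}\label{sec:proof}

\subsection{Two Local Conditions}
We begin by extracting from Theorem \ref{thm:FZ} the properties that we need.

\begin{defn}\label{defn:sl}
A flag sphere is \emph{simply laced} if the following hold for every facet $C$
and all distinct $x,u\in C$.
\begin{enumerate}[label=(L\arabic*),ref=(L\arabic*)]
\item\label{L1} The number $m_C(x,u)$ is $4$ or $5$.
\item\label{L2} If $m_C(x,u)=4$ and $C'$ is the other facet containing
$C\setminus\{x\}$, then $m_{C'}(y,u)=m_C(y,u)$ for all
$y\in C\setminus\{x,u\}$.
\end{enumerate}
\end{defn}

\begin{lemma}\label{lemma:cluster}
The cluster complex of a skew-symmetric cluster algebra of finite cluster type
is a simply laced flag sphere.
\end{lemma}
\begin{proof}
We apply Theorem \ref{thm:FZ}. The number $|b_{xu}b_{ux}|=b_{xu}^2$ is a
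perfect square and is at most $3$, so it is $0$ or $1$. This gives \ref{L1}. If
$m_C(x,u)=4$, then $b_{xu}=b_{ux}=0$. By \eqref{eq:mutation}, mutation at $x$
then changes neither $b_{yu}$ nor $b_{uy}$. This gives \ref{L2}.
\end{proof}

\subsection{Homology of Common Links}
The whole proof rests on the next statement.

\begin{prop}\label{prop:key}
Let $\K$ be a simply laced flag $(n-1)$-sphere, let $\{u,v\}$ be a non-edge,
and let $L=L_\K(u,v)$. Then $\rH_{n-3}(L)=0$.
\end{prop}

There is nothing to prove for $n\leq 1$, so we assume $n\geq2$. Throughout this
subsection, links are taken in $\K$. A \emph{wall} is a face $\sigma$ of $L$
with $n-1$ vertices, so that $\sigma\cup\{u\}$ and $\sigma\cup\{v\}$ are facets
of $\K$. To each wall we attach the set
\[
  N(\sigma)=\{x\in\sigma\mid \link(\sigma\setminus\{x\})\text{ is a pentagon}\}.
\]
In \S\ref{sec:a3} there are two walls, and both have $N(\sigma)=\{14\}$. We
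need two lemmas, one for each of the facts about polygons in the introduction.

\begin{lemma}\label{lemma:walls}
Every face $\rho$ of $L$ with $n-2$ vertices lies in a wall. It lies in exactly
two if $\link(\rho)$ is a square, and in exactly one if $\link(\rho)$ is a
pentagon.
\end{lemma}
\begin{proof}
By \ref{L1}, $\link(\rho)$ is a square or a pentagon, and it contains $u$ and
$v$ as non-adjacent vertices. The walls containing $\rho$ are the sets
$\rho\cup\{x\}$ with $x$ a common neighbor of $u$ and $v$ in this polygon.
There are two such $x$ in a square and one in a pentagon.
\end{proof}

\begin{lemma}\label{lemma:labels}
If two walls $\sigma\neq\sigma'$ have at least $n-3$ vertices in common, then
$N(\sigma)=N(\sigma')$.
\end{lemma}
\begin{proof}
Suppose first that $\rho=\sigma\cap\sigma'$ has $n-2$ vertices, and write
$\sigma=\rho\cup\{x\}$ and $\sigma'=\rho\cup\{x'\}$. By Lemma
\ref{lemma:walls}, $\link(\rho)$ is a square, so $x\notin N(\sigma)$ and
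$x'\notin N(\sigma')$. For $y\in\rho$, condition \ref{L2} for the facets
$\sigma\cup\{u\}$ and $\sigma'\cup\{u\}$ says that
$\link(\sigma\setminus\{y\})$ and $\link(\sigma'\setminus\{y\})$ have the same
number of sides. Hence $N(\sigma)=N(\sigma')$.

Now suppose that $\tau=\sigma\cap\sigma'$ has $n-3$ vertices. Then
$\sigma\setminus\tau$ and $\sigma'\setminus\tau$ are disjoint edges of the
polygon $\link(\tau\cup\{u\})$. This polygon has at most five sides, so it has
an edge $\{x,x'\}$ with $x\in\sigma\setminus\tau$ and
$x'\in\sigma'\setminus\tau$. All vertices of the face $\tau\cup\{x,x'\}$ lie in
$L$, so this face is a wall because $\K$ is flag. It shares $n-2$ vertices with
each of $\sigma$ and $\sigma'$, and we apply the first case twice.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:key}]
Suppose first that $N(\sigma)=\emptyset$ for some wall $\sigma$. Walls are
facets of the $(n-2)$-sphere $\link(u)$. Every facet $\sigma'$ of $\link(u)$
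adjacent to $\sigma$ is a wall by Lemma \ref{lemma:walls}, and
$N(\sigma')=\emptyset$ by Lemma \ref{lemma:labels}. Repeating this, we find
that all facets of $\link(u)$ are walls. So $L=\link(u)$ is an $(n-2)$-sphere,
and $\rH_{n-3}(L)=0$.

Now suppose that no wall has $N(\sigma)=\emptyset$, and let $Z$ be a reduced
$(n-3)$-cycle of $L$. By Lemma \ref{lemma:walls}, each face occurring in $Z$
lies in a wall $\sigma$. Label that face by $N(\sigma)$. By Lemma
\ref{lemma:labels} the label is well defined, and faces with $n-3$ vertices in
common have the same label. Collect terms by label to write $Z=\sum_N Z_N$. The
boundaries $\partial Z_N$ have pairwise disjoint supports and sum to zero, so
each $Z_N$ is a cycle.

Given a label $N$, choose $x\in N$. Every face occurring in $Z_N$ lies in a
wall that contains $x$. Thus $Z_N$ is a cycle in the closed star of $x$ in $L$.
This star is a cone, so $Z_N$ is a boundary. Hence $Z$ is a boundary.
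\end{proof}

\begin{rem}
In a skew-symmetric cluster complex, $N(\sigma)$ is the set of cluster
variables on the right-hand side of the exchange relation for $u$ and $v$. By
\cite[Theorem 1.11]{FZ03a}, it is in fact the same for all walls. Lemma
\ref{lemma:labels} is a local substitute for that theorem, which we therefore
do not need.
\end{rem}

\subsection{Vanishing and Non-Vanishing}
Both theorems of the introduction now follow.

\begin{thm}\label{thm:sphere}
Every simply laced flag sphere $\K$ is unobstructed.
\end{thm}
\begin{proof}
The facets of $\link(a,\K)$ are the sets $C\setminus a$ for the facets
$C\supseteq a$ of $\K$, and $m_{C\setminus a}(x,y)=m_C(x,y)$. So every link of
$\K$ is again simply laced. Proposition \ref{prop:key}, applied to each link,
verifies the criterion of Proposition \ref{prop:criterion}.
\end{proof}

\begin{thm}\label{thm:main}
The cluster complex $\K$ of a cluster algebra $\A$ of finite cluster type is
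unobstructed if and only if $\A$ is skew-symmetric.
\end{thm}
\begin{proof}
If $\A$ is skew-symmetric, combine Lemma \ref{lemma:cluster} with Theorem
\ref{thm:sphere}.

Otherwise, some cluster $C$ contains $x,y$ with $b_{xy}\neq-b_{yx}$. By
skew-symmetrizability these integers are non-zero and of opposite sign, so
$|b_{xy}b_{yx}|\geq2$. By Theorem \ref{thm:FZ}(\ref{FZ:polygon}),
$\Delta=\link(C\setminus\{x,y\})$ is a hexagon or an octagon. Two vertices
$u,v$ at distance three in $\Delta$ have no common neighbor in $\Delta$. Hence
$\rH_{-1}(L_\Delta(u,v))=\KK$, and $T^2(S_\K)\neq0$ by Proposition
\ref{prop:criterion}.
\end{proof}

\begin{ex}
Theorem \ref{thm:sphere} is not limited to cluster complexes. It applies to the
boundaries of the icosahedron and the $600$-cell, where all one-dimensional
links are pentagons and \ref{L2} is vacuous.

Condition \ref{L2} cannot be dropped, however. Let $\Lambda$ be the annulus
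with triangles $\{i,i+1,i+2\}$ for $i\in\ZZ/8\ZZ$. Cone off its two boundary
squares with vertices $p$ and $q$. This gives a flag $2$-sphere with vertex
degrees $4$ and $5$. Suspend it with vertices $u$ and $v$, and subdivide the
edges $\{p,v\}$ and $\{q,v\}$. The subdivisions turn the links of the boundary
edges of $\Lambda$ from squares into pentagons. The links of the other
remaining edges keep their lengths, and the new edges have square links. We
obtain a flag $3$-sphere $\K$ satisfying \ref{L1}. But $L_\K(u,v)=\Lambda$ has
$\rH_1\neq0$, so $T^2(S_\K)\neq0$.
\end{ex}

\begin{thebibliography}{INCT21}

\bibitem[AC04]{AC04}
Klaus Altmann and Jan~Arthur Christophersen.
\newblock Cotangent cohomology of {S}tanley-{R}eisner rings.
\newblock {\em Manuscripta Math.}, 115(3):361--378, 2004.

\bibitem[AC10]{AC10}
Klaus Altmann and Jan~Arthur Christophersen.
\newblock Deforming {S}tanley-{R}eisner schemes.
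\newblock {\em Math. Ann.}, 348(3):513--537, 2010.

\bibitem[CI14]{CI14}
Jan~Arthur Christophersen and Nathan~Owen Ilten.
\newblock Degenerations to unobstructed {F}ano {S}tanley-{R}eisner schemes.
\newblock {\em Math. Z.}, 278(1-2):131--148, 2014.

\bibitem[Dem11]{Dem11}
Laurent Demonet.
\newblock Categorification of skew-symmetrizable cluster algebras.
\newblock {\em Algebr. Represent. Theory}, 14(6):1087--1162, 2011.

\bibitem[Eis95]{Eis95}
David Eisenbud.
\newblock {\em Commutative algebra with a view toward algebraic geometry},
volume 150 of {\em Graduate Texts in Mathematics}.
\newblock Springer, New York, 1995.

\bibitem[FZ02]{FZ02}
Sergey Fomin and Andrei Zelevinsky.
\newblock Cluster algebras. {I}. {F}oundations.
\newblock {\em J. Amer. Math. Soc.}, 15(2):497--529, 2002.

\bibitem[FZ03a]{FZ03a}
Sergey Fomin and Andrei Zelevinsky.
\newblock Cluster algebras. {II}. {F}inite type classification.
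\newblock {\em Invent. Math.}, 154(1):63--121, 2003.

\bibitem[FZ03b]{FZ03b}
Sergey Fomin and Andrei Zelevinsky.
\newblock {$Y$}-systems and generalized associahedra.
\newblock {\em Ann. of Math. (2)}, 158(3):977--1018, 2003.

\bibitem[GLS10]{GLS10}
Christof Geiss, Bernard Leclerc, and Jan Schr\"oer.
\newblock Cluster algebra structures and semicanonical bases for unipotent
groups.
\newblock arXiv:math/0703039v4, 2010.

\bibitem[Har10]{Har10}
Robin Hartshorne.
\newblock {\em Deformation theory}, volume 257 of {\em Graduate Texts in
Mathematics}.
\newblock Springer, New York, 2010.

\bibitem[IMP26]{IMP26}
Nathan Ilten, Francesco Meazzini, and Andrea Petracci.
\newblock Higher cotangent cohomology for {S}tanley-{R}eisner rings.
\newblock arXiv:2606.16829, 2026.

\bibitem[INCT21]{INCT21}
Nathan Ilten, Alfredo N\'ajera~Ch\'avez, and Hipolito Treffinger.
\newblock Deformation theory for finite cluster complexes.
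\newblock arXiv:2111.02566, 2021. Numbering refers to the revised version.

\bibitem[Mun84]{Mun84}
James~R. Munkres.
\newblock {\em Elements of algebraic topology}.
\newblock Addison-Wesley, Menlo Park, CA, 1984.

\bibitem[Nem16]{Nem16}
Amin Nematbakhsh.
\newblock Cotangent cohomology of quadratic monomial ideals.
\newblock arXiv:1609.06274, 2016.

\end{thebibliography}

\appendix
\section{A Direct Proof of the Criterion}\label{app:criterion}
We prove Proposition \ref{prop:criterion} by carrying out the computation of
\cite{AC04,AC10} for flag spheres only, where it is short. None of the
resulting formulas is new. See \cite{Nem16} for related computations with
quadratic monomial ideals, and \cite{IMP26} for the extension to higher $T^i$.

\subsection{Reduction to Non-Positive Degrees}
Let $\K$ be a flag sphere, and put $P=\KK[z_v\mid v\in\V]$ and $S=S_\K$. Let
$F$ be the free $P$-module with a basis element $e_{uv}=e_{vu}$ for each
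non-edge. Let $R$ be the kernel of the map $F\to P$ sending $e_{uv}$ to
$z_uz_v$. The Koszul relations $z_xz_ye_{uv}-z_uz_ve_{xy}$ generate a submodule
$R_0\subseteq R$, and by definition
\begin{equation}\label{eq:t2}
  T^2(S)=\coker\bigl(\Hom_P(F,S)\to\Hom_P(R/R_0,S)\bigr).
\end{equation}
All these modules are $\ZZ^\V$-graded, with $\deg e_{uv}=\deg z_uz_v$. The
module $T^2$ is independent of the presentation, and its formation commutes
with localization and with adjoining variables; see \cite[\S3]{Har10}.

Write a degree as $\bc=\ba-\bb$, where $\ba,\bb\in\ZZ_{\geq0}^\V$ have disjoint
supports $a$ and $b$. Let $S'=S[z_s^{-1}\mid s\in a]$. The map $S\to S'$ is
bijective in all degrees in $\bc+\ZZ_{\geq0}^\V$, and $F$ and $R/R_0$ live in
degrees in $\ZZ_{\geq0}^\V$. So replacing $S$ by $S'$ does not change the
degree $\bc$ part of the cokernel in \eqref{eq:t2}, that is,
$T^2(S)_\bc\cong T^2(S')_\bc$. If $a\notin\K$, then $S'=0$. If $a\in\K$, then
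$S'=S_{\link(a)}[z_s^{\pm1}\mid s\in a]$, and hence
\[
  T^2(S_\K)_{\ba-\bb}\cong T^2(S_{\link(a)})_{-\bb}.
\]
Proposition \ref{prop:criterion} therefore follows by applying the next lemma
to each link of $\K$.

\subsection{Computation in Non-Positive Degrees}
\begin{lemma}\label{lemma:negative}
Let $\K$ be a flag $(n-1)$-sphere and let $\bb\in\ZZ_{\geq0}^\V$. If $\bb$ is
the indicator vector of a non-edge $\{u,v\}$, then
$T^2(S)_{-\bb}\cong\rH_{n-3}(L_\K(u,v))$. Otherwise $T^2(S)_{-\bb}=0$.
\end{lemma}
\begin{proof}
For $X\subseteq\V$, let $\K[X]$ be the subcomplex of faces contained in $X$.
Alexander duality \cite[\S\S70--71]{Mun84} gives
\begin{equation}\label{eq:alexander}
  \rH^i(\K[X])\cong\rH_{n-2-i}(\K[\V\setminus X]).
\end{equation}
Let $A_u$ be the set of vertices that form a non-edge with $u$. The relations
among any set of monomials are generated by the relations between pairs
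\cite[Lemma 15.1]{Eis95}. So $R$ is generated by $R_0$ and the elements
\[
  r_u(v,w)=z_we_{uv}-z_ve_{uw},\qquad v,w\in A_u,\ v\neq w.
\]

Let $\phi\colon R/R_0\to S$ have degree $-\bb$. If $\phi(r_u(v,w))$ is
non-zero, it is a scalar multiple of the monomial $z_uz_vz_w/z^\bb$. This
monomial is killed by $z_u$, because $z_ur_u(v,w)\in R_0$. So it is neither
equal to $1$ nor divisible by $z_u$. Thus
\begin{equation}\label{eq:support}
  \phi(r_u(v,w))=0\quad\text{unless}\quad
  \bb\in\{0,1\}^\V\text{ and }u\in b\subsetneq\{u,v,w\}.
\end{equation}
In particular $\phi=0$ unless $\bb$ is the indicator vector of a vertex or of a
non-edge.

\smallskip
\emph{Case 1: $b=\{u\}$ is a vertex.}
On the edges of $\K[A_u]$, define a $1$-cochain $\lambda$ by
$\phi(r_u(v,w))=\lambda(v,w)z_vz_w$. It is a cocycle, since
\[
  z_y\,r_u(v,w)+z_v\,r_u(w,y)+z_w\,r_u(y,v)=0.
\]
The complex $\K[\V\setminus A_u]$ is a cone with apex $u$, so
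$\rH^1(\K[A_u])=0$ by \eqref{eq:alexander}. Hence $\lambda(v,w)=f(v)-f(w)$ for
some $f\colon A_u\to\KK$. Define $\psi\colon F\to S$ by $\psi(e_{uv})=f(v)z_v$
for $v\in A_u$, and by zero on the other basis elements. Then $\psi$ and $\phi$
agree on each $r_u(v,w)$; both give zero if $\{v,w\}$ is a non-edge. They also
both vanish on the remaining generators, by \eqref{eq:support} and because
$\psi(r_v(u,w))=f(v)z_vz_w=0$ for $w\in A_v$. So $\phi$ is zero in $T^2(S)$.

\smallskip
\emph{Case 2: $b=\{u,v\}$ is a non-edge.}
Put $W=(A_u\cup A_v)\setminus\{u,v\}$. A relation not involving $e_{uv}$ is a
relation among the other quadrics, so it is a combination of generators not
involving $e_{uv}$. By \eqref{eq:support}, $\phi$ kills it. Thus $\phi(r)$
depends only on the coefficient of $e_{uv}$ in $r$.

For $w\in W$, choose a relation $r_w$ of the form $r_u(v,w)$ or $r_v(u,w)$. Its
$e_{uv}$-coefficient is $z_w$, and $\phi(r_w)=f(w)z_w$ for some $f(w)\in\KK$.
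The function $f\colon W\to\KK$ determines $\phi$. Since $z_yr_w-z_wr_y$ does
not involve $e_{uv}$, we have $(f(w)-f(y))z_wz_y=0$ for $w,y\in W$. So $f$ is
constant on each connected component of $\K[W]$.

Conversely, every such $f$ occurs. Taking the coefficient of $e_{uv}$ maps
$R/R_0$ to the ideal $\langle z_w\mid w\in W\rangle$ of $S$. This ideal is the
direct sum of the ideals generated by the variables of the individual
components, and we obtain $\phi$ by scaling each summand by the corresponding
value of $f$.

A map $F\to S$ of degree $-\bb$ sends $e_{uv}$ to a scalar and the other basis
elements to zero. These maps give exactly the constant functions $f$. Therefore
$T^2(S)_{-\bb}\cong\rH^0(\K[W])$. Finally, $\K[\V\setminus W]$ is the
suspension of $L_\K(u,v)$ with vertices $u$ and $v$, so \eqref{eq:alexander}
gives
\[
  \rH^0(\K[W])\cong\rH_{n-2}(\K[\V\setminus W])\cong\rH_{n-3}(L_\K(u,v)).
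  \qedhere
\]
\end{proof}

\end{document}
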